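\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\N}{\mathcal N}
\newcommand{\Nb}{\overline{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}[1]{\langle #1\rangle_\xi}

\title{A short proof of the Bourin--Hiai superadditivity theorems for anti-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourin and Hiai proved inequalities $\|\psi(A+B)\|_!\ge\|\psi(A)\|_!+\|\psi(B)\|_!$ for symmetric anti-norms and positive operators affiliated with a finite von Neumann algebra. Their proofs use direct integrals, measurable selection and majorization theory. We give a proof from the polar decomposition, the spectral theorem and the scalar Jensen inequality. It also removes the hypotheses of diffuseness and full symmetry from their theorem on derived anti-norms.
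\end{abstract}

\section{Introduction}

Let $\N$ be a finite von Neumann algebra. Let $\Nb$ be the $*$-algebra of closed densely defined operators affiliated with $\N$, and let $\N^+$ and $\Nb^+$ be the positive cones.

Following \cite{BH}, a \emph{symmetric anti-norm} is a map $\Phi=\|\cdot\|_!:\N^+\to[0,\infty)$ that is positively homogeneous, invariant under unitary conjugation and superadditive, and that satisfies
\begin{equation}\label{cont}
\Phi(X+\eps I)\to\Phi(X)\qquad(\eps\downarrow0).
\end{equation}
Such a map is monotone. It is extended to $\Nb^+$ by $\Phi(X)=\sup_{s>0}\Phi(X\wedge s)\in[0,\infty]$, where $X\wedge s=\min(X,s)$ is defined by functional calculus.

A norm on $\N$ is \emph{symmetric} if $\|UXV\|=\|X\|$ for all unitaries $U,V\in\N$. The anti-norm \emph{derived} from a symmetric norm and a number $p>0$ is
\begin{equation}\label{derived}
\Phi(X)=\lim_{\eps\downarrow0}\|(X+\eps I)^{-p}\|^{-1/p},\qquad X\in\N^+.
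\end{equation}
That this is a symmetric anti-norm \cite[Theorem 2.4]{BH} will be reproved along the way.

Throughout, $g:[0,\infty)\to[0,\infty)$ is a convex function with $g(0)=0$. The main theorem is the following.

\begin{theorem}\label{main}
The inequality
\begin{equation}\label{goal}
\Phi(\psi(A+B))\ge\Phi(\psi(A))+\Phi(\psi(B))\qquad(A,B\in\Nb^+)
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\Phi$ is any symmetric anti-norm, and $\psi=g$.
\item[\rm(b)] $\Phi$ is derived from any symmetric norm and any $p>0$, and $\psi=f\circ g$, where $f:[0,\infty)\to[0,\infty)$ is superadditive and $f^{-p}$ is convex on the interval $\{f>0\}$.
\end{itemize}
\end{theorem}

Since $f^{-p}=\exp(-p\log f)$, part (b) applies to every superadditive log-concave $f$, continuous or not.

We also reprove the operator inequalities of \cite{BH} below, although our proof of Theorem~\ref{main} does not need them.

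\begin{theorem}\label{orbit}
Let $A,B\in\Nb^+$ and $\eps>0$. There are unitaries $U,V\in\N$ with
\[
Ug(A)U^*+Vg(B)V^*\le g(A+B)+\eps I.
\]
If $\varphi:[0,\infty)\to[0,\infty)$ is concave, there are unitaries $U,V\in\N$ with
\[
\varphi(A+B)\le U\varphi(A)U^*+V\varphi(B)V^*+\eps I.
\]
\end{theorem}

\paragraph{Previous results.}
For matrices, Theorem~\ref{orbit} holds with $\eps=0$ and is due to Aujla and Bourin \cite{AB}. It refines Rotfel'd's trace inequality, and it gives the matrix case of Theorem~\ref{main}(a) \cite[Corollary 3.11]{BH0}. Recent refinements of such unitary orbit inequalities \cite{AL,Z} use the Horn inequalities and concern matrices.

For algebras on a separable Hilbert space with a faithful normal finite trace, Theorem~\ref{main}(a) is \cite[Theorem 5.1]{BH}, and Theorem~\ref{orbit} is \cite[Theorems 3.1 and 3.2]{BH}. The proofs there treat factors first, using the Brown--Kosaki inequality \cite{BK} and a result of Hiai and Nakamura on approximate unitary equivalence. They then disintegrate $\N$ into factors and choose the unitaries by a measurable selection theorem. A further selection argument passes to unbounded operators in Theorem~\ref{main}(a).

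Theorem~\ref{main}(b) is \cite[Theorem 7.2]{BH} when $f$ is log-concave, $\N$ is diffuse, and the norm is \emph{fully symmetric}, meaning that $\|X\|$ depends only on the distribution of $|X|$ under the trace. For norms induced by a fully symmetric norm on $L^\infty(0,1)$, diffuseness is removed in \cite[Corollary 7.4]{BH}. These proofs use Theorem~\ref{orbit} together with the majorization, log-supermajorization and Fatou-type results of \cite[Section 6]{BH}. I know of no other proofs in this generality.

\paragraph{What is new.}
\begin{enumerate}
\item A short induction in corners of $\N$ (Lemma~\ref{peel}) replaces the analysis of factors, the direct integrals and all the measurable selections.
\item One scalar inequality, \eqref{scalar} below, replaces the majorization theory.
\item No trace is used. As a result, (b) holds for every derived anti-norm on every finite von Neumann algebra, with a weaker hypothesis on $f$ and without separability. For example, if $(\mathcal M,\tau)$ is a II$_1$ factor, it covers the norm $\|X\|_\infty+\tau(|Y|)$ of $X\oplus Y\in\mathcal M\oplus\mathcal M$, which is not fully symmetric for any faithful normal trace.
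\end{enumerate}

Several ideas are borrowed. Testing spectral subspaces against the scalar Jensen inequality, as we do through Lemma~\ref{test}, goes back to Brown and Kosaki \cite{BK}; see also \cite{BL}. The splitting in Lemma~\ref{split} follows Aujla and Bourin \cite{AB}. The choice of weights in Section~4 follows \cite[Corollary 2.10]{BL}, and the truncations are those of \cite{BH}. For factors, Lemma~\ref{peel} is well known; see \cite[Lemma 3.3]{BH} and, for related results, \cite{M}. None of these results is assumed below.

\paragraph{Standard facts used.}
We write $P\precsim Q$ for Murray--von Neumann subequivalence of projections. For the following facts see \cite[Chapter V]{T} and, for $\Nb$, \cite{KL,N}.
\begin{itemize}
\item[(F1)] Since $\N$ is finite, each $T\in\Nb$ can be written $T=U|T|$ with $U\in\N$ unitary. Hence $T^*T$ and $TT^*$ are unitarily conjugate. Applied to a partial isometry, this shows that $P\precsim Q$ implies $UPU^*\le Q$ for some unitary $U$. Every corner $Q\N Q$ is again finite.
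\item[(F2)] If $0\le A\le S$, then $A^{1/2}=S^{1/2}Z$ for a contraction $Z\in\N$. (The operator $Z^*$ sends $S^{1/2}\xi$ to $A^{1/2}\xi$ and vanishes on $\ker S$.)
\end{itemize}
For $X\in\Nb^+$ and a vector $\xi$, let $\mu_{X,\xi}$ be the scalar spectral measure, and put
\[
\ev X=\int t\,d\mu_{X,\xi}(t)\in[0,\infty].
\]
This is the quadratic form of $X$, and it equals $\langle X\xi,\xi\rangle$ if $X$ is bounded. The sum and the order in $\Nb^+$ agree with those of quadratic forms.

Finally, a nonnegative superadditive function on $[0,\infty)$ is nondecreasing and vanishes at $0$. It tends to infinity unless it is identically zero. The functions $g$ and $f\circ g$ in Theorem~\ref{main} are superadditive.

\section{Two comparison lemmas}

For $X\in\Nb^+$ let $e_t(X)=\mathbf 1_{(t,\infty)}(X)$. Write
\[
X\preceq Y\quad\text{if}\quad e_t(X)\precsim e_t(Y)\ \text{ for all }t>0.
\]
This relation is unchanged if either operator is conjugated by a unitary of $\N$.

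\begin{lemma}\label{peel}
If $X,Y\in\N^+$, $X\preceq Y$ and $\eps>0$, then $UXU^*\le Y+\eps I$ for some unitary $U\in\N$.
\end{lemma}

\begin{proof}
We induct on an integer $n\ge1$ with $X\le n\eps I$, for all finite algebras at once. If $X\le\eps I$, take $U=I$. Otherwise put $Q=e_\eps(Y)$. After conjugating $X$, we may assume by (F1) that $e_\eps(X)\le Q$. Then
\[
X'=(X-\eps I)_+\qquad\text{and}\qquad Y'=(Y-\eps I)_+
\]
lie in $Q\N Q$, and $X'\le(n-1)\eps Q$. Also $X'\preceq Y'$ in $Q\N Q$, because $e_t(X')=e_{t+\eps}(X)$, $e_t(Y')=e_{t+\eps}(Y)$, and a partial isometry between subprojections of $Q$ lies in $Q\N Q$. By induction there is a unitary $W$ of $Q\N Q$ with
\[
WX'W^*\le Y'+\eps Q\le Y.
\]
Since $X\le X'+\eps I$, the unitary $U=W+I-Q$ works.
\end{proof}

By Lemma~\ref{peel} and \eqref{cont}, every symmetric anti-norm satisfies
\begin{equation}\label{mono}
X\preceq Y\ \Longrightarrow\ \Phi(X)\le\Phi(Y)
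\end{equation}
on $\N^+$. The same holds on $\Nb^+$, because $X\preceq Y$ implies $X\wedge s\preceq Y\wedge s$.

In the next lemma, a function applied to an unbounded operator is required to be nondecreasing, and its value at $\infty$ means its limit.

\begin{lemma}\label{test}
Let $X,Y\in\Nb^+$. Let $h,k\ge0$ be monotone functions on intervals containing the spectra of $X$ and $Y$ respectively. If
\[
h(\ev X)\le k(\ev Y)\quad\text{for all unit vectors }\xi,
\]
then $h(X)\preceq k(Y)$.
\end{lemma}

\begin{proof}
Fix $t>0$ and put $P=e_t(h(X))$ and $Q=e_t(k(Y))$. Suppose that a unit vector $\xi$ satisfies $P\xi=\xi$ and $Q\xi=0$. Then the probability measures $\mu_{X,\xi}$ and $\mu_{Y,\xi}$ are concentrated on $\{h>t\}$ and $\{k\le t\}$ respectively. These sets are intervals, so they contain the respective means. Thus $h(\ev X)>t\ge k(\ev Y)$, and by our convention this also holds if a mean is infinite. This contradicts the hypothesis.

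Hence $Q$ is injective on the range of $P$, and the polar decomposition of $QP$ gives $P\precsim Q$.
\end{proof}

In particular, for every symmetric anti-norm $\Phi$, every nondecreasing $\psi:[0,\infty)\to[0,\infty)$ and all $X,Y\in\Nb^+$,
\begin{equation}\label{weyl}
X\le Y\ \Longrightarrow\ \Phi(\psi(X))\le\Phi(\psi(Y)).
\end{equation}

\section{Convex functions: proof of Theorem~\ref{main}(a)}

\begin{lemma}\label{split}
Let $A,B\in\N^+$. Then $g(A+B)=A'+B'$, where $A',B'\in\N^+$ satisfy
\[
f(g(A))\preceq f(A')\qquad\text{and}\qquad f(g(B))\preceq f(B')
\]
for every nondecreasing $f:[0,\infty)\to[0,\infty)$.
\end{lemma}

\begin{proof}
Put $S=A+B$ and $R=r(S)$, where $r(t)=\sqrt{g(t)/t}$ for $t>0$ and $r(0)=0$. The function $r$ is nondecreasing, so $R$ is bounded. The operators $A'=RAR$ and $B'=RBR$ have sum $g(S)$.

Write $A^{1/2}=S^{1/2}Z$ as in (F2), and let $T=RA^{1/2}=g(S)^{1/2}Z$. For a unit vector $\xi$, consider the probability measure $\nu=\mu_{S,Z\xi}+(1-\|Z\xi\|^2)\delta_0$. Since $g(0)=0$, Jensen's inequality gives
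\begin{equation}\label{jensen}
g(\ev A)=g\Big(\int t\,d\nu\Big)\le\int g\,d\nu=\ev{T^*T}.
\end{equation}
Apply $f$ to both sides. Lemma~\ref{test} yields $f(g(A))\preceq f(T^*T)$, and $T^*T$ is unitarily conjugate to $TT^*=A'$. The same argument applies to $B$.
\end{proof}

Theorem~\ref{main}(a) is the case $f(t)=t$ of the next statement.

\begin{prop}\label{compose}
Let $\Phi$ be a symmetric anti-norm, and let $f:[0,\infty)\to[0,\infty)$ be superadditive. Suppose that
\begin{equation}\label{fsuper}
\Phi(f(A+B))\ge\Phi(f(A))+\Phi(f(B))
\end{equation}
for all $A,B\in\N^+$. Then \eqref{goal} holds for $\psi=f\circ g$.
\end{prop}

\begin{proof}
For bounded $A$ and $B$, Lemma~\ref{split}, \eqref{fsuper} and \eqref{mono} give
\[
\Phi(\psi(A+B))=\Phi(f(A'+B'))\ge\Phi(f(A'))+\Phi(f(B'))\ge\Phi(\psi(A))+\Phi(\psi(B)).
\]
For general $A$ and $B$, note that $\psi(A\wedge s)=\psi(A)\wedge\psi(s)$. So \eqref{weyl} and the bounded case give
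\[
\Phi(\psi(A+B))\ge\Phi\big(\psi(A\wedge s+B\wedge s)\big)\ge\Phi\big(\psi(A)\wedge\psi(s)\big)+\Phi\big(\psi(B)\wedge\psi(s)\big).
\]
Let $s\to\infty$. Either $\psi(s)\to\infty$ or $\psi\equiv0$, and \eqref{goal} follows in both cases.
\end{proof}

\section{Derived anti-norms: proof of Theorem~\ref{main}(b)}

We first recall why a symmetric norm is monotone on $\N^+$. If $0\le X\le Y$, then $X=Z^*YZ$ for a contraction $Z=U|Z|$, and $Z$ is the average of the two unitaries $U(|Z|\pm i\sqrt{I-|Z|^2})$. Hence $\|X\|\le\|Y\|$. It follows that $\|\cdot\|\le\|I\|\,\|\cdot\|_\infty$ and, by Lemma~\ref{peel}, that
\begin{equation}\label{normmono}
X\preceq Y\ \Longrightarrow\ \|X\|\le\|Y\|\qquad(X,Y\in\N^+).
\end{equation}
In particular, the limit \eqref{derived} exists, and it equals $\|X^{-p}\|^{-1/p}$ when $X$ is invertible.

By Proposition~\ref{compose}, it suffices to show that $\Phi$ is a symmetric anti-norm satisfying \eqref{fsuper}. We may assume $f\not\equiv0$. Put $J=\{f>0\}$ and $h=f^{-p}$. Then $J$ is a half-line, and $h$ is convex and nonincreasing on $J$. Let $A,B\in\N^+$.

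\medskip\noindent
\emph{Step 1: \eqref{fsuper} holds if the spectra of $A$ and $B$ lie in $J$.}
In this case $f(A)$, $f(B)$ and $f(A+B)$ are invertible. Put
\[
a=\Phi(f(A))=\|h(A)\|^{-1/p},\qquad b=\Phi(f(B))=\|h(B)\|^{-1/p},\qquad\theta=\frac a{a+b}.
\]
For $x,y\in J$, the superadditivity of $f$ and the convexity of $t\mapsto t^{-p}$ give
\begin{equation}\label{scalar}
(a+b)^ph(x+y)\le\Big(\theta\frac{f(x)}a+(1-\theta)\frac{f(y)}b\Big)^{-p}\le\theta a^ph(x)+(1-\theta)b^ph(y).
\end{equation}
Take $x=\ev A$ and $y=\ev B$ for a unit vector $\xi$. By Jensen's inequality for $h$,
\[
(a+b)^ph(\ev{A+B})\le\ev Y,\qquad\text{where }Y=\theta a^ph(A)+(1-\theta)b^ph(B).
\]
Lemma~\ref{test}, \eqref{normmono} and the triangle inequality now give
\[
(a+b)^p\|h(A+B)\|\le\|Y\|\le\theta+(1-\theta)=1.
\]
That is, $\Phi(f(A+B))\ge a+b$.

\medskip\noindent
\emph{Step 2: $\Phi$ is a symmetric anti-norm.}
Homogeneity, unitary invariance and \eqref{cont} are immediate from \eqref{derived}. For superadditivity, apply Step 1 with $f(t)=t$ to $A+\eps I$ and $B+\eps I$, and let $\eps\downarrow0$.

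\medskip\noindent
\emph{Step 3: \eqref{fsuper} holds in general.}
If $\Phi(f(A))=0$ or $\Phi(f(B))=0$, it follows from \eqref{weyl}. Otherwise $f(A)$ and $f(B)$ are injective. Indeed, if $X\in\N^+$ has kernel projection $P\ne0$, then $\Phi(X+\eps I)\le\eps\|P\|^{-1/p}$, so $\Phi(X)=0$. Hence $A,B\ge cI$, where $c=\inf J$.

Since $h$ is convex, $f$ is continuous on $(c,\infty)$. It is also continuous at $0$, since $f(1/n)\le f(1)/n$. Thus, whether $c>0$ or $c=0$, the function $f$ is continuous on $[2c,\infty)$, which contains the spectrum of $A+B$. Given $\eps>0$, we can therefore choose $\delta>0$ with $f(A+B+2\delta I)\le f(A+B)+\eps I$. Step 1 applies to $A+\delta I$ and $B+\delta I$, and gives
\[
\Phi(f(A))+\Phi(f(B))\le\Phi(f(A+\delta I))+\Phi(f(B+\delta I))\le\Phi(f(A+B)+\eps I).
\]
Let $\eps\downarrow0$. This completes the proof of Theorem~\ref{main}.\qed

\section{The operator inequalities: proof of Theorem~\ref{orbit}}

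For bounded operators, the convex inequality follows at once from Lemma~\ref{split} with $f(t)=t$ and Lemma~\ref{peel} with $\eps/2$. To obtain it in general, we extend these two lemmas to $\Nb^+$.

\medskip\noindent
\emph{Lemma~\ref{peel} for $X,Y\in\Nb^+$.}
We continue the induction indefinitely. Put $P_0=Q_0=U_0=I$, and put $P_n=e_{n\eps}(X)$ and $Q_n=e_{n\eps}(Y)$ for $n\ge1$. Suppose that $U_n$ is a unitary with $U_nP_nU_n^*\le Q_n$. Both $U_nP_{n+1}U_n^*$ and $Q_{n+1}$ lie in $Q_n\N Q_n$. By (F1), a unitary $W$ of this corner conjugates the first into a subprojection of the second. Then $U_{n+1}=(W+I-Q_n)U_n$ satisfies $U_{n+1}P_{n+1}U_{n+1}^*\le Q_{n+1}$.

For $m\ge n$ we have $U_m^*=U_n^*$ on $\ker Q_n$. These kernels increase and have dense union. So $U_m^*$ converges strongly to an isometry $U^*\in\N$, which is unitary because $\N$ is finite. Moreover $P_nU^*(I-Q_n)=P_nU_n^*(I-Q_n)=0$, so $UP_nU^*\le Q_n$ for all $n$. Therefore, as quadratic forms,
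\[
UXU^*\le\eps I+\eps\sum_{n\ge1}UP_nU^*\le\eps I+\eps\sum_{n\ge1}Q_n\le\eps I+Y.
\]

\medskip\noindent
\emph{Lemma~\ref{split} for $A,B\in\Nb^+$ and $f(t)=t$.}
Define $R$, $A'$, $B'$ and $T$ by the same formulas, now in the $*$-algebra $\Nb$. Since $Z$ is bounded, the products $A^{1/2}=S^{1/2}Z$ and $T=g(S)^{1/2}Z$ are closed on their natural domains. Hence $\ev A=\int t\,d\nu$ and $\ev{T^*T}=\int g\,d\nu$ in $[0,\infty]$ for every unit vector $\xi$. Inequality \eqref{jensen} remains true when $\ev A=\infty$, because a nonzero $g$ grows at least linearly. As before, Lemma~\ref{test} and (F1) give $g(A)\preceq A'$ and $g(B)\preceq B'$. This proves the convex inequality.

\medskip\noindent
\emph{The concave inequality.}
A nonnegative concave function $\varphi$ on $[0,\infty)$ is nondecreasing. The inequality for $\varphi-\varphi(0)$ implies the one for $\varphi$, so assume $\varphi(0)=0$. Carry out the same construction in $\Nb$ with $\varphi$ in place of $g$. Jensen's inequality is reversed and gives $\ev{T^*T}\le\varphi(\ev A)$. When $\ev A=\infty$, this is just $\int\varphi\,d\nu\le\sup\varphi$. By Lemma~\ref{test} and (F1),
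\[
\varphi(A+B)=A'+B',\qquad A'\preceq\varphi(A),\qquad B'\preceq\varphi(B).
\]
Applying the extended Lemma~\ref{peel} with $\eps/2$ to each summand finishes the proof.\qed

\end{document}
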